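\documentclass[reqno]{amsart}

\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\II}{\mathrm{II}_1}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\Clop}{Clop}
\DeclareMathOperator{\Real}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Tarski's cube problem for $\II$ factors]{Tarski's cube problem has a negative answer for $\II$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{46L36, 46L10, 06E15}

\begin{abstract}
We construct a separable, full $\II$ factor which is isomorphic to its tensor cube, but is not stably isomorphic to its tensor square. More generally, every countable commutative semigroup is represented by such factors under the tensor product. The factors come from Boolean powers of a free group, and we prove that their tensor decompositions recover the underlying Boolean algebra.
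\end{abstract}

\maketitle

\noindent Tarski's \textit{cube problem}, for a class of objects with a product, asks whether $A \cong A^3$ implies $A \cong A^2$. The answer is negative for Boolean algebras \cite{Hanf}, abelian groups \cite{Corner}, finitely generated groups \cite{TyrerJones} and Banach spaces \cite{Gowers}. For countable Boolean algebras it was settled by Ketonen \cite{Ketonen}, who showed that their isomorphism types contain every countable commutative semigroup. For tensor products of $\II$ factors, much of the work since Ozawa \& Popa \cite{OzawaPopa} has gone in the opposite direction, proving uniqueness of prime factorizations, see e.g.\ \cite{DHI, Isono}. Isono \& Marrakchi \cite{IsonoMarrakchi} proved that a separable full factor has only countably many tensor decompositions up to stable unitary conjugacy, and they also found full factors with no prime factorization. Very recently, a property (T) factor with $M \cong M \vt M$ was constructed in \cite{PropT}. As far as we know, the cube problem for $\II$ factors has remained open, with or without fullness. The examples among groups do not decide it, since non-isomorphic groups often have isomorphic von Neumann algebras. We settle it by proving the analogue of Ketonen's theorem:

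\begin{theorem*}
Let $(S,+)$ be a countable commutative semigroup. There are separable, full $\II$ factors $M_s$ $(s \in S)$ such that $M_s \vt M_t \cong M_{s+t}$ for all $s,t \in S$, and such that $M_s$ and $M_t$ are stably isomorphic only if $s=t$. In particular, there is a separable, full $\II$ factor $M$ which is isomorphic to $M \vt M \vt M$, but is not stably isomorphic to $M \vt M$.
\end{theorem*}

Thus full factors have neither unique square roots nor the Schr\"oder--Bernstein property for tensor factors, even up to stable isomorphism. The proof determines all tensor decompositions of the factors involved, and shows that every non-trivial countable Boolean algebra is the ordered set of tensor factors of a full $\II$ factor. Our examples do not have property (T), and we leave the cube problem open for that class.

\section{}

\noindent We begin by fixing notation and stating the results we will quote. All von Neumann algebras have separable predual. Let $M$ be a $\II$ factor with trace $\tau$, and write $\langle a,b \rangle = \tau(b^*a)$ and $\|a\|_2 = \langle a,a\rangle^{1/2}$. A \textit{subalgebra} $B \subset M$ is a non-zero von Neumann subalgebra, whose unit $1_B$ need not be that of $M$. We write $(B)_1$ for its unit ball in the operator norm, and $E_B$ for the orthogonal projection of $L^2(M)$ onto $L^2(B)$. A \textit{tensor factor} of $M$ is a subfactor $P$, possibly finite-dimensional, such that $M = P \vt (P' \cap M)$. Two $\II$ factors are \textit{stably isomorphic} if one is isomorphic to a corner of the other. The canonical unitaries of a group von Neumann algebra $L(G)$ are denoted $u_g$.

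The factor $M$ is \textit{full} if every bounded sequence $y_n \in M$ with $\|[a,y_n]\|_2 \to 0$ for all $a \in M$ satisfies $\|y_n - \tau(y_n)1\|_2 \to 0$. Fullness passes to corners and to tensor factors. By Connes \cite[Theorem~2.1]{Connes}, if $M$ is full then there are unitaries $a_1, \dots, a_k \in M$ and $\kappa>0$ such that
\begin{equation}\label{Eq:gap}
\|y - \tau(y)1\|_2^2 \leq \kappa \sum_{i=1}^k \|[a_i,y]\|_2^2 \qquad (y \in L^2(M)).
\end{equation}

By a \textit{Stone space} we mean a compact, metrizable, totally disconnected space. By Stone duality, such a space $X$ is determined by the ordered set $\Clop(X)$ of its clopen subsets, every countable Boolean algebra arises in this way, and disjoint unions correspond to direct products. The main result of \cite{Ketonen} can therefore be stated as follows.

\begin{proposition}[Ketonen, 1978]\label{Prop:Ketonen}
For every countable commutative semigroup $S$, there are pairwise non-homeomorphic, non-empty Stone spaces $X_s$ $(s \in S)$ with $X_s \sqcup X_t \cong X_{s+t}$.
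\end{proposition}

To see that the spaces can be taken non-empty, adjoin a new neutral element $0$ to $S$ first. If $X_s$ were empty for some $s \in S$, then we would have $X_s \cong X_s \sqcup X_0 = X_0$, which is excluded.

Let $P,B \subset M$ be subalgebras. By Popa's intertwining theorem \cite[Theorem~2.1 and Corollary~2.3]{Popa2006} (see also \cite[Section~3]{Vaes2008}), the following are equivalent, and we then write $P \prec B$.
\begin{enumerate}[label=(\alph*)]
\item There are a projection $q \in P$, a normal $*$-homomorphism $\theta \colon qPq \to B$, and a non-zero partial isometry $v \in qM$ such that $av = v\theta(a)$ for all $a \in qPq$.
\item There is no sequence of unitaries $a_n$ of $P$ with $\|E_B(c a_n d)\|_2 \to 0$ for all $c,d \in M$.
\end{enumerate}
We need two facts about this relation. If $P \prec B$, then $B' \cap 1_BM1_B \prec P' \cap 1_PM1_P$ \cite[Lemma~3.5]{Vaes2008}. If $B$ is unital and $P \not\prec B$, then $P$ has an abelian subalgebra $A$ with $1_A = 1_P$ and $A \not\prec B$ \cite[Corollary~F.14]{BrownOzawa}.

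Let $B \subset M$ be unital, with basic construction $\langle M, e_B \rangle$. A subalgebra $A$ with unit $p$ is \textit{amenable relative to} $B$ if there is an $A$-central positive functional on $p\langle M,e_B\rangle p$ which restricts to $\tau$ on $pMp$. This holds whenever $A$ is abelian, and it passes to subalgebras of $A$ with the same unit. Our main rigidity input is the following case of \cite[Theorem~1.4]{PopaVaes}.

\begin{proposition}[Popa \& Vaes, 2014]\label{Prop:PV}
Suppose that $M = B \rtimes F_2$ for a trace-preserving action of the free group $F_2$. Let $A \subset M$ be a subalgebra with unit $p$ which is amenable relative to $B$. Then $A \prec B$, or the von Neumann algebra generated by the normalizer of $A$ in $pMp$ is amenable relative to $B$.
\end{proposition}

The relation $\prec$ is not transitive, so we also use a form of the approximate containment of Vaes \cite[Section~2]{Vaes2013}. Call a norm-bounded set $Z \subset M$ \textit{$B$-small} if for every $\varepsilon>0$ there are finitely many $c_i,d_i \in M$ such that every element of $Z$ is within $\varepsilon$ of the set $\sum_i c_i (B)_1 d_i$ in $\|\cdot\|_2$. Subsets and finite sums of $B$-small sets are $B$-small. So is $cZd$, if $Z$ is $B$-small and $c,d \in M$, and so is any bounded set which can be uniformly approximated in $\|\cdot\|_2$ by $B$-small sets. Write $P \preceq B$ if $(P)_1$ is $B$-small, and $P \sim B$ if $P \preceq B \preceq P$. By the preceding remarks, $\preceq$ is transitive, and it extends inclusion. For subalgebras of a corner $pMp$, it does not matter whether $\preceq$ is computed in $M$ or in $pMp$, since we may replace $c_i,d_i$ by $pc_ip, pd_ip$. The next lemma is essentially known, cf.\ \cite[Section~2]{Vaes2013} and \cite[Section~2]{DHI}; we prove the version we need.

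\begin{lemma}\label{Lem:small}
Let $P, B$ be subalgebras of a $\II$ factor $M$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $P \preceq B$, then $P \prec B$. The converse holds if $P$ is a tensor factor of a corner of $M$.
\item Let $M = L(G)$, and let $K,K'$ be normal subgroups of $G$. If $P \preceq L(K)$ and $P \preceq L(K')$, then $P \preceq L(K \cap K')$. If $L(K') \preceq L(K)$, then $K'$ has finite image in $G/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $P \not\prec B$, take unitaries $a_n$ as in (b). For fixed $c,d \in M$, the numbers $\langle a_n, cbd\rangle = \langle E_B(c^*a_nd^*), b \rangle$ tend to $0$ uniformly in $b \in (B)_1$. Hence the lower limit of the distance from $a_n$ to any set $\sum_i c_i(B)_1d_i$ is at least $\|1_P\|_2$, and $P \not\preceq B$.

Conversely, let $pMp = P \vt Q$, and let $q,\theta,v$ be as in (a). As $P$ is a finite factor, there are finitely many partial isometries $w_i \in P$ with $w_i^*w_i \leq q$ and $\sum_i w_iw_i^* = p$. For $a \in (P)_1$ we have $av = \sum_i w_i v\,\theta(w_i^*aq)$, so $(P)_1v$ is $B$-small. Thus
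\[
J = \{ c \in pMp \mid (P)_1c \text{ is $B$-small} \}
\]
contains $vv^* \neq 0$. The set $J$ is a right ideal of $pMp$, and it is $\|\cdot\|_2$-closed in $pMp$. It is stable under left multiplication by $P$, and also by $Q$, since $Q$ commutes with $P$. The span of $PQ$ is $\|\cdot\|_2$-dense in $pMp$, so $J$ is a two-sided ideal. A finite factor is simple, so $p \in J$, i.e.\ $P \preceq B$.

(ii) For $F \subset G$, let $e_F$ be the projection of $\ell^2(G)$ onto $\ell^2(F)$. We claim that $P \preceq L(K)$ if and only if for every $\varepsilon>0$ there is a finite union $F$ of cosets of $K$ such that $\|a - e_F(a)\|_2 \leq \varepsilon$ for all $a \in (P)_1$. The condition is sufficient because $e_F(a) = \sum_{gK \subset F} u_g E_{L(K)}(u_g^*a)$. For necessity, note that
\[
\|cbd - c'bd'\|_2 \leq \|c-c'\|_2\|d\| + \|c'\| \|d-d'\|_2 \qquad (\|b\| \leq 1).
\]
Choosing first $c'$ and then $d'$, we may therefore take the $c_i,d_i$ in the definition of smallness from the group algebra $\C[G]$. Since $K$ is normal, $\sum_i c_i L(K) d_i$ is then supported on finitely many cosets of $K$. This proves the claim. If $F$ and $F'$ are finite unions of cosets of $K$ resp.\ $K'$, then $F \cap F'$ is a finite union of cosets of $K \cap K'$, and $\|a - e_{F \cap F'}(a)\|_2 \leq \|a - e_F(a)\|_2 + \|a - e_{F'}(a)\|_2$. This gives the first assertion. The second follows by applying the claim to the unitaries $u_g$ $(g \in K')$ with $\varepsilon = \frac12$.
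\end{proof}

\section{}

\noindent \textit{Proof of Theorem.} Let $\Gamma = F_2$. For a Stone space $X$, let $\Gamma[X]$ be the group of locally constant functions $X \to \Gamma$ under pointwise multiplication. This countable group is a \textit{Boolean power} of $\Gamma$. Boolean powers are a classical means of carrying direct product phenomena from Boolean algebras to other algebraic structures, see \cite{Burris}. We define
\[
M(X) = L(\Gamma[X]),
\]
so that $M(\varnothing) = \C$. For a clopen set $U \subset X$, we identify $\Gamma[U]$ with the normal subgroup of $\Gamma[X]$ consisting of the functions which are trivial outside $U$. Then $\Gamma[U] \cap \Gamma[U'] = \Gamma[U \cap U']$ and $\Gamma[X] = \Gamma[U] \times \Gamma[X \setminus U]$, whence
\begin{equation}\label{Eq:additive}
M(X) = M(U) \vt M(X \setminus U).
\end{equation}

Suppose that $X$ is non-empty, and identify $\Gamma$ with the group of constant functions. It acts on $\Gamma[X] \setminus \{1\}$ by conjugation. The stabilizer of a function centralizes all of its values, and hence is cyclic. The associated representation of $\Gamma$ on $\ell^2(\Gamma[X] \setminus \{1\})$ is therefore weakly contained in the regular representation, and as $\Gamma$ is not amenable, it has no almost invariant vectors. Thus $\|[u_\gamma, y_n]\|_2 \to 0$ for all $\gamma \in \Gamma$ implies $\|y_n - \tau(y_n)1\|_2 \to 0$. It follows that $M(X)$ is a full $\II$ factor.

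In view of \eqref{Eq:additive} and Proposition~\ref{Prop:Ketonen}, what remains is to recover $X$ from $M(X)$. This is the content of two lemmas, in which $X$ and $Y$ are non-empty Stone spaces.

\begin{lemma}\label{Lem:support}
Let $p \in M(X)$ be a non-zero projection, and suppose that $pM(X)p = P \vt Q$. Then there is a clopen set $U \subset X$ such that $P \sim M(U)$ and $Q \sim M(X \setminus U)$.
\end{lemma}

\begin{lemma}\label{Lem:recover}
The factors $M(X)$ and $M(Y)$ are stably isomorphic if and only if $X$ and $Y$ are homeomorphic.
\end{lemma}

We start with Lemma~\ref{Lem:support}. Write $G = \Gamma[X]$ and $M = M(X)$. For $x \in X$, let $K_x$ be the kernel of evaluation at $x$, and let $B_x = L(K_x)$. The constant functions split the evaluation map, so $G = K_x \rtimes \Gamma$ and $M = B_x \rtimes \Gamma$. We will locate $P$ and $Q$ at a single point of $X$, then on a neighbourhood of that point, and finally on all of $X$.

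The first claim is that for every $x \in X$,
\begin{equation}\label{Eq:point}
P \prec B_x \quad \text{or} \quad Q \prec B_x.
\end{equation}
This is a standard use of Proposition~\ref{Prop:PV}, cf.\ \cite{KrogagerVaes, DHI}. Suppose that both alternatives fail. Choose an abelian subalgebra $A \subset P$ with unit $p$ such that $A \not\prec B_x$. The normalizer of $A$ contains the unitaries of $Q$, so $Q$ is amenable relative to $B_x$ by Proposition~\ref{Prop:PV}. The normalizer of $Q$ generates $pMp$, so a second application shows that $pMp$ is amenable relative to $B_x$. Let $\varphi$ be a functional on $p\langle M,e_{B_x}\rangle p$ which witnesses this. Choose finitely many partial isometries $w_i \in M$ with $w_i^*w_i \leq p$ and $\sum_i w_iw_i^* = 1$, and put $\psi(T) = \sum_i \varphi(w_i^*Tw_i)$. This is a state on $\langle M,e_{B_x}\rangle$, and for $c \in M$ we have
\[
\psi(cT) = \sum_{i,j} \varphi\big((w_i^*cw_j)(w_j^*Tw_i)\big) = \sum_{i,j} \varphi\big((w_j^*Tw_i)(w_i^*cw_j)\big) = \psi(Tc).
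\]
The projections $u_\gamma e_{B_x} u_\gamma^*$ $(\gamma \in \Gamma)$ are pairwise orthogonal with sum $1$. They generate a copy of $\ell^\infty(\Gamma)$, on which conjugation by $u_\gamma$ is left translation. Hence $\psi$ restricts to an invariant mean on the free group $\Gamma$, which is absurd. This proves \eqref{Eq:point}.

The second claim is that for every $x \in X$,
\begin{equation}\label{Eq:open}
\text{if } P \prec B_x, \text{ then } P \preceq M(X \setminus V) \text{ for some clopen neighbourhood $V$ of $x$.}
\end{equation}
We use a spectral gap argument, of the kind introduced by Popa \cite{Popa2007} and applied to infinite tensor products in \cite{Isono, IsonoMarrakchi}. By Lemma~\ref{Lem:small}(i), it suffices to find $V$ with $P \prec M(X \setminus V)$. If $x$ is isolated we take $V = \{x\}$, and if $P$ is finite-dimensional any $V$ will do. So assume that $x$ is not isolated and that $P$ is of type $\II$. Take $q \in P$, $\theta \colon qPq \to B_x$ and $v$ as in (a), and put
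\[
e = v^*v, \qquad \delta = \tfrac12\tau(e)^2 > 0.
\]
We have $qMq = qPq \vt qQ$, so $qPq$ is full. Let $a_1, \dots, a_k \in qPq$ and $\kappa$ be as in \eqref{Eq:gap} for this factor. Expanding along an orthonormal basis of $L^2(qQ)$, we find that $\|y - E_{qQ}(y)\|_2^2 \leq \kappa \sum_i \|[a_i,y]\|_2^2$ for all $y \in qMq$. Since $qPq$ commutes with $qQ$, every unitary $a$ of $qPq$ therefore satisfies
\begin{equation}\label{Eq:uniform}
\|aya^* - y\|_2^2 \leq 4\kappa \sum_{i=1}^k \|[a_i,y]\|_2^2 \qquad (y \in qMq).
\end{equation}

Every element of $K_x$ is trivial on a neighbourhood of $x$. Hence the algebras $M(X \setminus V)$, where $V$ runs over the clopen neighbourhoods of $x$, form a directed family whose union is $\|\cdot\|_2$-dense in $B_x$. Fix $V$ such that each $\theta(a_i)$ is within $\eta = \delta/(4\sqrt{\kappa k})$ of $M(X \setminus V)$, and let $H = K_x \cap \Gamma[V]$. For $h \in H$, put $y_h = vu_hv^* \in qMq$. Since $u_h$ commutes with $M(X \setminus V)$, we have
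\[
\|[a_i,y_h]\|_2 = \|v[\theta(a_i),u_h]v^*\|_2 \leq 2\eta.
\]
By \eqref{Eq:uniform}, it follows that $\|ay_ha^* - y_h\|_2 \leq \delta$ for all $h \in H$ and all unitaries $a$ of $qPq$. Fix such an $a$, and put $z = v^*av$. The trace property gives $\langle ay_ha^*, y_h\rangle = \langle u_h^*zu_h, z \rangle$ and $\langle y_h,y_h \rangle = \langle u_h^*eu_h, e\rangle$. As $\|y_h\|_2 \leq 1$, we obtain
\begin{equation}\label{Eq:orbit}
\Real \langle u_h^*zu_h, z \rangle \geq \Real \langle u_h^*eu_h, e\rangle - \delta \qquad (h \in H).
\end{equation}

We now average over $H$. The vectors of $\ell^2(G)$ which are fixed under conjugation by $H$ are precisely those of $\ell^2(\Gamma[X \setminus V])$. Indeed, $H$ centralizes $\Gamma[X \setminus V]$. On the other hand, any $g \notin \Gamma[X \setminus V]$ takes a constant non-trivial value on some non-empty clopen set $W \subset V$, and as $x$ is not isolated we may shrink $W$ so that $x \notin W$. Then $\Gamma[W] \leq H$, and $g$ has infinitely many conjugates under $\Gamma[W]$, so every fixed vector vanishes at $g$. The projection onto the fixed vectors is thus $E = E_{M(X \setminus V)}$. In any unitary representation, the projection of a vector onto the fixed vectors lies in the closed convex hull of its orbit. We apply this to $(z,e) \in \ell^2(G) \oplus \ell^2(G)$, and deduce from \eqref{Eq:orbit} that
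\[
\|E(v^*av)\|_2^2 = \langle E(z), z\rangle \geq \langle E(e), e \rangle - \delta \geq \tau(e)^2 - \delta = \delta.
\]
This holds for every unitary $a$ of $qPq$, so $qPq \prec M(X \setminus V)$ by (b). Hence $P \prec M(X \setminus V)$ by (a), and \eqref{Eq:open} is proved. By symmetry, it also holds for $Q$.

By \eqref{Eq:point} and \eqref{Eq:open}, every point of $X$ has a clopen neighbourhood $V$ such that $P \preceq M(X \setminus V)$ or $Q \preceq M(X \setminus V)$, and both conditions pass to clopen subsets of $V$. By compactness, there is a finite partition of $X$ into clopen sets $V_1, \dots, V_m, U_1, \dots, U_n$ with $P \preceq M(X \setminus V_i)$ and $Q \preceq M(X \setminus U_j)$ for all $i,j$. Let $U$ be the union of the $U_j$. Then Lemma~\ref{Lem:small}(ii) gives
\[
P \preceq M(U) \quad \text{and} \quad Q \preceq M(X \setminus U).
\]
In particular $Q \prec M(X \setminus U)$, and passing to relative commutants gives $M(U) \prec P$. Since $M(U)$ is a tensor factor of $M$, we get $M(U) \preceq P$ from Lemma~\ref{Lem:small}(i). Thus $P \sim M(U)$, and in the same way $Q \sim M(X \setminus U)$. This completes the proof of Lemma~\ref{Lem:support}.

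\medskip

We turn to Lemma~\ref{Lem:recover}, where only the forward implication needs an argument. For a $\II$ factor $N$, let $\cT(N)$ be the set of $\sim$-classes of tensor factors of $N$, partially ordered by $\preceq$. This ordered set is an isomorphism invariant of $N$. We claim that for every non-zero projection $p \in M(X)$,
\begin{equation}\label{Eq:poset}
\cT(pM(X)p) \cong \Clop(X).
\end{equation}
For clopen sets $U,U' \subset X$, the image of $\Gamma[U]$ in $\Gamma[X]/\Gamma[U']$ is isomorphic to $\Gamma[U \setminus U']$, which is infinite unless $U \subset U'$. By Lemma~\ref{Lem:small}(ii), we therefore have $M(U) \preceq M(U')$ if and only if $U \subset U'$. Consequently, the set $U$ in Lemma~\ref{Lem:support} is determined by the class of $P$, and $P \mapsto U$ is an order embedding of $\cT(pM(X)p)$ into $\Clop(X)$.

This embedding is surjective. The empty set is the image of $\C p$. If $U$ is non-empty, then $M(U)$ is a $\II$ factor, so there is a unitary $w \in M(X)$ with $p' = wpw^* \in M(U)$. By \eqref{Eq:additive}, the algebra $pM(X)p$ is the tensor product of $P = w^*p'M(U)p'w$ and $Q = w^*p'M(X \setminus U)w$. Clearly $P \preceq M(U)$ and $Q \preceq M(X \setminus U)$. If $U'$ is the set which Lemma~\ref{Lem:support} attaches to this decomposition, then $U' \subset U$ and $X \setminus U' \subset X \setminus U$, so $U' = U$. This proves \eqref{Eq:poset}.

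If $M(X)$ and $M(Y)$ are stably isomorphic, we may assume that $M(Y) \cong pM(X)p$ for some projection $p$. Then $\Clop(Y) \cong \Clop(X)$ by \eqref{Eq:poset}, and so $Y \cong X$. Thus Lemma~\ref{Lem:recover} holds.

To finish, let $X_s$ $(s \in S)$ be the spaces from Proposition~\ref{Prop:Ketonen}, and set $M_s = M(X_s)$. These are separable, full $\II$ factors. They satisfy $M_s \vt M_t \cong M_{s+t}$ by \eqref{Eq:additive}, and no two of them are stably isomorphic by Lemma~\ref{Lem:recover}. The last assertion of the Theorem is the case $S = \Z/2\Z$ and $M = M_1$. \qed

\section{}

\noindent For $S = \Z/2\Z$, the two factors $M = M_1$ and $N = M_0$ are not stably isomorphic, although
\[
M \vt M \cong N \cong N \vt N \quad \text{and} \quad M \vt N \cong M.
\]
So they have the same square, and each is a tensor factor of the other. Taking $S = \Z/m\Z$ gives a full factor whose $k$th and $l$th tensor powers are stably isomorphic precisely when $k \equiv l \pmod m$. Taking an infinite elementary abelian $2$-group gives a full factor with infinitely many square roots up to stable isomorphism.

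The factors $M(X)$ have no tensor decompositions beyond \eqref{Eq:additive} and its amplifications. That is, if $M(X) = P \vt Q$ with $P,Q$ of type $\II$, then
\[
P \cong M(U)^t \quad \text{and} \quad Q \cong M(X \setminus U)^{1/t}
\]
for some clopen set $U$ and some $t>0$. Indeed, take $U$ from Lemma~\ref{Lem:support}. Both $U$ and its complement are non-empty, since (b) shows that $D \not\prec \C$ for any diffuse subalgebra $D$. As $P \prec M(U)$ and the relative commutant of $P$ is a factor, \cite[Proposition~12]{OzawaPopa} gives, after a unitary conjugation, a decomposition $M(X) = M(U)^r \vt M(X \setminus U)^{1/r}$ with $P \subset M(U)^r$. Any subalgebra between $P$ and $P \vt Q$ splits \cite{GeKadison}, so $M(U)^r = P \vt D$ for a subfactor $D \subset Q$, and then $Q = D \vt M(X \setminus U)^{1/r}$. Now $D \subset M(U)^r \preceq M(U)$ and $D \subset Q \preceq M(X \setminus U)$, so $D \prec \C$ by Lemma~\ref{Lem:small}. Hence $D$ is an algebra of $n \times n$ matrices, and we take $t = r/n$.

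For example, if $X$ is the Cantor set, then every $\II$ tensor factor of $M(X)$ is stably isomorphic to $M(X)$, and none is prime. If $X$ is a convergent sequence with its limit, then $M(X)$ is the crossed product of an infinite tensor power of $L(F_2)$ by a diagonal action, which is the kind of construction used in \cite{IsonoMarrakchi} to obtain full factors without a prime factorization.

We remark that the Theorem carries over to other classes of factors. Let $R$ be the hyperfinite factor of type $\II$, or of type $\mathrm{III}_\lambda$ with $0 < \lambda \leq 1$, so that $R \vt R \cong R$. If $M$ and $N$ are full $\II$ factors with $M \vt R \cong N \vt R$, then $M$ and $N$ are stably isomorphic, by the uniqueness of McDuff decompositions due to Popa \cite{Popa2007} and Houdayer, Marrakchi \& Verraedt \cite{HMV}. Hence the factors $M_s \vt R$ also represent $S$ faithfully. In contrast, $M(X)$ never has property (T), as $\Gamma[X]$ maps onto $F_2$. In the light of \cite{PropT}, it is natural to ask which commutative semigroups can be represented by property (T) factors.

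\end{document}
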